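\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Sone}{\mathcal{S}_1}
\newcommand{\Stwo}{\mathcal{S}_2}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\proper}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\kap}{\operatorname{cap}}
\newcommand{\conv}{\operatorname{conv}}

\title[Subdivision posets of cyclic polytopes]
{A short proof of sphericity for subdivision posets of cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelman, Rambau and Reiner proved that the proper parts of the two higher
Stasheff--Tamari orders on the triangulations of the cyclic polytope
$C(n,d)$ are homotopy $(n-d-3)$-spheres. We give a short, self-contained
proof, based on a local observation that locates a flip at the last two
vertices.

The same observation yields a short proof that the Baues poset of $C(n,d)$
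is a homotopy $(n-d-2)$-sphere, a result due to the same authors for
$d\le 3$ and to Rambau and Santos in general.
\end{abstract}

\maketitle

\section{Introduction}

The triangulations of the cyclic polytope $C(n,d)$ carry two partial orders,
the \emph{higher Stasheff--Tamari orders} of \cite{ER}; see \cite{RR} for a
survey. In $\Sone(n,d)$ one goes up by performing increasing flips. In
$\Stwo(n,d)$ one lifts the triangulations to $C(n,d+1)$ and compares their
heights. Our purpose is to simplify the proof of the following theorem.

\begin{Theorem}[Edelman, Rambau and Reiner \cite{ERR}]\label{thm:main}
Let $d\ge1$ and $n\ge d+2$. Each of $\Sone(n,d)$ and $\Stwo(n,d)$ is a
bounded poset whose proper part is homotopy equivalent to $S^{n-d-3}$.
\end{Theorem}

The proof in \cite{ERR}, the only one we know of, uses three results of
Rambau \cite{Ra}: that $\Sone(n,d)$ is bounded, that contracting the vertex
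$n$ to $n-1$ defines an order-preserving map $f:\Sone(n,d)\to\Sone(n-1,d)$,
and that a triangulation of the region between two lifted triangulations can
be sorted into a sequence of flips. Its longest step writes down such a
triangulation in dimension $d+1$ and verifies six conditions for it, case by
case. Williams \cite{Wi2} has since shown, by a much longer argument, that
the two orders are equal. We use none of these results.

The second theorem of \cite{ERR} answers the Generalized Baues Problem
\cite{BKS} for $C(n,d)$ with $d\le3$. Rambau and Santos removed the
restriction on $d$, and our argument covers their version as well.

\begin{Theorem}[\cite{ERR} for $d\le3$, \cite{RS} in general]\label{thm:baues}
For $n>d\ge1$, the proper subdivisions of $C(n,d)$, ordered by refinement,
form a poset homotopy equivalent to $S^{n-d-2}$.
\end{Theorem}

We keep from \cite{ERR} the induction on $n$, the map $f$, and its two
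sections $i$ and $j$. The main change is that flips are found one at a time,
inside the given triangulation. Take the first simplex, in a suitable order,
that contains $n$ but not $n-1$. Its neighbors on the side facing $n-1$ are
forced to contain $n-1$, and this is a flip (Lemma~\ref{lem:key}). Repeating
it shows at once that $f$ is well defined, that $i$ and $j$ bound its fibers,
and that $\Sone(n,d)$ is bounded. The second change is that the Suspension
Lemma of \cite{ERR,Ra2}, which needs a two-coloring of the poset, is replaced
by a cover with two contractible pieces. No step distinguishes even from
odd~$d$.

Section~\ref{sec:basics} fixes notation. Section~\ref{sec:homotopy} derives
Theorem~\ref{thm:main} from lemmas that are proved in Sections~\ref{sec:S1}
and~\ref{sec:S2}. Section~\ref{sec:baues}, which is not needed for
Theorem~\ref{thm:main}, proves Theorem~\ref{thm:baues}.
Section~\ref{sec:problems} mentions two questions that the method leaves open.

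\section{Notation and Basic Facts}\label{sec:basics}

Fix $d\ge1$. We identify $t\in[n]=\{1,\dots,n\}$ with the point
$(t,t^2,\dots,t^d)$, and omit braces around single elements. For
$V\subseteq[n]$ with $|V|>d$ put $C(V,d)=\conv V$; a \emph{facet of $V$} is
the vertex set of a facet of $C(V,d)$. We write $C(n,d)=C([n],d)$.

An element $t\notin F$ is an \emph{even} or \emph{odd gap} of $F$ according
to the parity of the number of elements of $F$ greater than $t$. If $|F|=d$,
the point $t$ has height $\prod_{s\in F}(t-s)$ over the hyperplane through
$F$. So even gaps lie above this hyperplane and odd gaps lie below it. This
gives \emph{Gale's criterion}: a $d$-subset $F$ of $V$ is a lower (upper)
facet of $V$ if and only if all its gaps in $V$ are even (odd).

A \emph{subdivision} of $V$, or of $C(V,d)$, is a set of subsets of $V$,
called \emph{cells}, each with more than $d$ elements, whose convex hulls
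cover $C(V,d)$ and meet pairwise in common proper faces (possibly empty). It
is \emph{proper} if it is not $\{V\}$, and a \emph{triangulation} if every
cell has $d+1$ elements. A \emph{face} of a triangulation is a subset of a
cell. Any $d+1$ of our points are affinely independent, and the following
elementary facts apply; see \cite{DRS}.

\begin{enumerate}
\item[(F1)] In a subdivision of $V$, each facet of $V$ is a facet of exactly
one cell. Every other facet of a cell is shared by exactly two cells, as an
upper facet of one and a lower facet of the other.
\item[(F2)] If some cells of a subdivision form a subdivision of $W$, they
may be replaced by any other subdivision of $W$. (The proper faces of $C(W,d)$
are simplices and cannot be subdivided.)
\item[(F3)] Let $v\notin V$. Call a facet $F$ of $V$ \emph{visible} from $v$
if its hyperplane separates $v$ from $V\sm F$, and put
\[
 \kap(V,v)=\{F\cup v : F\text{ is a facet of $V$ visible from }v\}.
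\]
Then $\{V\}\cup\kap(V,v)$ is a subdivision of $V\cup v$, and it is the only
one having $V$ as a cell. (For $d=1$ the cap may be empty.)
\item[(F4)] An increasing bijection $V\to V'$ preserves the orientations of
all simplices, and hence carries subdivisions to subdivisions.
\end{enumerate}

For $|V|\ge d+2$, the lower facets and the upper facets of $C(V,d+1)$ form
triangulations $\hat0_V$ and $\hat1_V$ of $V$. For
$R=\{r_1>r_2>\dots>r_{d+2}\}$ put $R^+=\{r_1,r_3,\dots\}$ and
$R^-=\{r_2,r_4,\dots\}$. Such a set has exactly two proper subdivisions,
\[
 \hat0_R=\{R\sm r: r\in R^+\},\qquad \hat1_R=\{R\sm r: r\in R^-\}.
\]
Replacing $\hat0_R$ by $\hat1_R$ in a triangulation is an \emph{increasing
flip at $R$}, and the reverse is a \emph{decreasing flip}. Write $T\le_1T'$ if
a sequence of increasing flips leads from $T$ to $T'$.

Let $h_T$ be the function that is affine on each simplex of $T$ and has value
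$t^{d+1}$ at each vertex $t$ of $T$. Write $T\le_2T'$ if $h_T\le h_{T'}$
everywhere. The relations $\le_1$ and $\le_2$ on the triangulations of $[n]$
define $\Sone(n,d)$ and $\Stwo(n,d)$. An increasing flip raises $h_T$, so
$T\le_1T'$ implies $T\le_2T'$. The least and greatest elements of
$\Stwo(n,d)$ are $\hat0_{[n]}$ and $\hat1_{[n]}$.

The \emph{proper part} of a bounded poset is
$\proper P=P\sm\{\hat0,\hat1\}$. Topological statements about a finite poset
refer to its order complex, and $S^{-1}$ is the empty space. We use two
standard facts \cite[\S10]{Bj}.

\begin{enumerate}
\item[(T1)] Order-preserving maps $g,g':P\to Q$ with $g\le g'$ pointwise are
homotopic.
\item[(T2)] A simplicial complex that is the union of two contractible
subcomplexes is homotopy equivalent to the suspension of their intersection.
\end{enumerate}

Finally, cells can be listed from bottom to top. This is known for simplices
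from \cite{Ra} and for the cells of a subdivision from \cite{RS}. The proof
below is a variant of the lexicographic arguments of \cite{Ra} and \cite{St}.

\begin{Lemma}\label{lem:order}
There is a linear order $\prec$ on the subsets of $[n]$ with more than $d$
elements such that $U\prec V$ whenever an upper facet of $U$ is a lower facet
of~$V$.
\end{Lemma}

\begin{proof}
Order the $d$-sets $\{s_1>\dots>s_d\}$ lexicographically by
$(s_1,-s_2,s_3,\dots)$. Then any lower facet $F$ of $V$ precedes any upper
facet $G$ of $V$. Indeed, let $t$ be the largest element lying in just one of
them, so that they have the same $k$ elements greater than $t$. By Gale's
criterion $k$ is even if $t\in G$ and odd if $t\in F$. In both cases the first
difference, at entry $k+1$, puts $F$ before $G$. Now sort the sets $V$ by
their last lower facets, breaking ties arbitrarily.
\end{proof}

\section{The Homotopy Types of $\Sone(n,d)$ and $\Stwo(n,d)$}
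\label{sec:homotopy}

The following lemma takes the place of Rambau's Suspension Lemma. Condition
(c) occurs in his proof \cite{Ra2} as a consequence of the coloring.

\begin{Lemma}\label{lem:cover}
Let $P$ and $Q$ be finite posets, with $Q$ bounded and $\hat0\ne\hat1$ in $Q$.
Let $f:P\to Q$ and $i,j:Q\to P$ be order-preserving maps such that
\begin{enumerate}
\item[(a)] $f(i(q))=f(j(q))=q$ and $i(q)\ne j(q)$ for all $q\in Q$;
\item[(b)] $i(f(p))\le p\le j(f(p))$ for all $p\in P$.
\end{enumerate}
Then $P$ is bounded, with $\hat0=i(\hat0)$ and $\hat1=j(\hat1)$. If also
\begin{enumerate}
\item[(c)] there are no $p\le p'$ in $\proper P$ with $f(p)=\hat0$ and
$f(p')=\hat1$,
\end{enumerate}
then $\proper P$ is homotopy equivalent to the suspension of $\proper Q$.
\end{Lemma}

\begin{proof}
By (b), $i(\hat0)\le p\le j(\hat1)$ for all $p$. This proves the first claim,
and gives $f(\hat0)=\hat0$ and $f(\hat1)=\hat1$. Put
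\[
 A=\{p\in\proper P: f(p)\ne\hat0\},\qquad B=\{p\in\proper P: f(p)\ne\hat1\}.
\]
By (c), every chain of $\proper P$ lies in $A$ or in $B$. For $p\in A$ we have
\[
 p\ \ge\ i(f(p))\ \le\ i(\hat1),
\]
and all three elements lie in $A$ by (a). So $A$ is contractible by (T1), and
dually so is $B$. Again by (T1), $f$ and $i$ are inverse homotopy equivalences
between $A\cap B=f^{-1}(\proper Q)$ and $\proper Q$. Now apply (T2).
\end{proof}

Let $n\ge d+2$, and let $\pi:[n]\to[n-1]$ send $n$ to $n-1$ and fix all other
elements. Call a cell \emph{thin} if it has $d+1$ elements and contains both
$n-1$ and $n$, and \emph{thick} otherwise. Thus $V$ is thick exactly when
$|\pi(V)|>d$. For $v\in\{n-1,n\}$ put $K_v=\kap([n]\sm v,v)$. For subdivisions
$\delta$ of $[n]$ and $q$ of $[n-1]$ define
\begin{align*}
 f(\delta)&=\{\pi(V): V\in\delta\text{ is thick}\},\\
 i(q)&=q\cup K_n,\\
 j(q)&=q'\cup K_{n-1},
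\end{align*}
where $q'$ is $q$ with $n-1$ renamed $n$. By (F2)--(F4), $i(q)$ and $j(q)$ are
subdivisions of $[n]$, and they are triangulations if $q$ is.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=d+2$ both posets are two-element chains, with proper part $S^{-1}$. For
$n>d+2$ we use induction and apply Lemma~\ref{lem:cover} to
$P=\mathcal S_k(n,d)$ and $Q=\mathcal S_k(n-1,d)$, where $k=1$ or $2$.

Lemma~\ref{lem:flips} shows that $f$ maps $P$ to $Q$ and that (b) holds. The
three maps preserve order by Lemmas~\ref{lem:mono1} and~\ref{lem:mono2}. The
sets $K_v$ consist of thin simplices by Lemma~\ref{lem:caps}, so
$f(i(q))=f(j(q))=q$. Since $n-1$ is a vertex of $C(n-1,d)$, some simplex of $q$
contains it, and this simplex belongs to $i(q)$ but not to $j(q)$. So (a)
holds. Hence $P$ is bounded, and its bounds are $\hat0_{[n]}$ and
$\hat1_{[n]}$ because $\le_1$ implies $\le_2$. For the same reason,
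Lemma~\ref{lem:ends} gives (c) for both orders. Therefore $\proper P$ is
homotopy equivalent to the suspension of $S^{n-d-4}$.
\end{proof}

\section{Lemmas on $\Sone(n,d)$}\label{sec:S1}

The first two lemmas are stated for subdivisions, so that they can be used
again in Section~\ref{sec:baues}.

\begin{Lemma}\label{lem:caps}
Let $\{u,v\}=\{n-1,n\}$.
\begin{enumerate}
\item[(i)] If $V$ contains $u$ but not $v$, then every member of $\kap(V,v)$
is thin.
\item[(ii)] Let $\delta$ be a subdivision of $[n]$ in which all cells
containing $v$ are thin. Then these cells form $K_v$, and the others form a
subdivision of $[n]\sm v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If a facet of $V$ misses $u$, then $u$ and $v$ both lie above its
hyperplane, so it is not visible from $v$.

(ii) A $d$-set $G$ containing $v$ but not $u$ can lie in no cell other than
$G\cup u$. By (F1), it does lie in a cell if and only if it is a facet of
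$[n]$. So the set of cells containing $v$ is the same for all such $\delta$.
By (i), one such subdivision is $\{[n]\sm v\}\cup K_v$. Hence this set is
$K_v$, and the remaining cells cover exactly $C([n]\sm v,d)$.
\end{proof}

The next lemma is the key step.

\begin{Lemma}\label{lem:key}
Let $V$ be a cell of a subdivision $\delta$ of $[n]$.
\begin{enumerate}
\item[(i)] If $V$ contains $n$ but not $n-1$, and no thick cell $U\ni n$ of
$\delta$ has $\pi(U)\prec\pi(V)$, then $\kap(V,n-1)\subseteq\delta$.
\item[(ii)] If $V$ contains $n-1$ but not $n$, and no thick cell $U\ni n-1$ of
$\delta$ has $\pi(U)\succ\pi(V)$, then $\kap(V,n)\subseteq\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $F$ be a facet of $V$ visible from $n-1$. It contains $n$ by
Lemma~\ref{lem:caps}(i). So $n-1$ is an odd gap and lies below the hyperplane
of $F$, while $V\sm F$ lies above it. Thus $F$ is a lower facet of $V$ and is
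not a facet of $[n]$. By (F1) it is an upper facet of a cell $U$, and $n\in U$.

Passing from $F$ to $\pi(F)$ does not change the parity of any gap in $[n-2]$.
If $U$ were thick, $\pi(F)$ would therefore be an upper facet of $\pi(U)$ and
a lower facet of $\pi(V)$, giving $\pi(U)\prec\pi(V)$. So $U$ is thin, that
is, $U=F\cup\{n-1\}$.

(ii) A facet visible from $n$ contains $n-1$ and has $n$ as an even gap. The
same argument applies with upper and lower interchanged.
\end{proof}

\begin{Lemma}\label{lem:flips}
For every triangulation $T$ of $[n]$, the set $f(T)$ is a triangulation of
$[n-1]$. Moreover, a sequence of increasing flips, all at sets containing
$n-1$ and $n$, leads from $i(f(T))$ through $T$ to $j(f(T))$.
\end{Lemma}

\begin{proof}
An increasing flip at a set $R\supseteq\{n-1,n\}$ replaces $R\sm n$ by
$R\sm\{n-1\}$, and all other simplices involved are thin. Such a flip
therefore does not change the value of $f$.

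Suppose $T$ has a thick simplex containing $n$. Choose one, $V$, with $\pi(V)$
first under $\prec$, and put $R=V\cup\{n-1\}$. By Lemma~\ref{lem:key}(i), $T$
contains the triangulation $\{V\}\cup\kap(V,n-1)$ of $R$. This is $\hat1_R$,
because $n-1\in R^-$. The decreasing flip at $R$ lowers the number of thick
simplices containing $n$ by one. Repeat until none is left. By
Lemma~\ref{lem:caps}(ii) we arrive at $i(q)$ for some triangulation $q$ of
$[n-1]$, and $q=f(i(q))=f(T)$.

In the same way, Lemma~\ref{lem:key}(ii) provides increasing flips that remove
the thick simplices containing $n-1$ from $T$, last one first. By
Lemma~\ref{lem:caps}(ii) they end at $j(f(T))$.
\end{proof}

\begin{Lemma}\label{lem:mono1}
The maps $f$, $i$ and $j$ preserve $\le_1$.
\end{Lemma}

\begin{proof}
The maps $i$ and $j$ relabel increasingly and add a fixed set of simplices, so
they carry increasing flips to increasing flips. Let $T'$ arise from $T$ by an
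increasing flip at $R$. If $R\supseteq\{n-1,n\}$, then $f(T')=f(T)$, as noted
above. Otherwise $\pi$ is increasing on $R$, so
$\hat0_{\pi(R)}\subseteq f(T)$. Flipping $f(T)$ at $\pi(R)$ gives a
triangulation contained in $f(T')$, and hence equal to it.
\end{proof}

\section{Lemmas on $\Stwo(n,d)$}\label{sec:S2}

We use a form of the known combinatorial descriptions of $\le_2$ (see
\cite{ER,Wi1}), and include its proof.

\begin{Lemma}\label{lem:zigzag}
For triangulations $T,T'$ of $V$, we have $T\not\le_2T'$ if and only if there
is a $(d+2)$-set $Z$ such that $Z^+$ is a face of $T$ and $Z^-$ is a face
of~$T'$.
\end{Lemma}

\begin{proof}
Suppose $h_T(x)>h_{T'}(x)$. Subtract the barycentric coordinates of $x$ in
$T'$ from those in $T$. The result $\lambda\in\mathbb R^V$ has its positive
entries on a face of $T$ and its negative entries on a face of $T'$, and
\begin{equation}\label{eq:moments}
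 \sum_t\lambda_t t^k=0\quad(0\le k\le d),\qquad \sum_t\lambda_t t^{d+1}>0.
\end{equation}
Take a polynomial $g$ that is a product of linear factors, one for each sign
change among the nonzero entries of $\lambda$, such that $\lambda_tg(t)>0$
whenever $\lambda_t\ne0$. Then $\sum_t\lambda_tg(t)>0$. By \eqref{eq:moments},
either $\deg g\ge d+2$, or $\deg g=d+1$ and the leading coefficient is
positive, in which case so is the last nonzero entry of $\lambda$. In either
case $\lambda$ has signs $+,-,+,\dots$ at some $z_1>\dots>z_{d+2}$, and these
elements form $Z$.

Conversely, given $Z$, put $\lambda_z=\prod_{y\in Z\sm z}(z-y)^{-1}$ for
$z\in Z$. This is positive on $Z^+$ and negative on $Z^-$, and satisfies
\eqref{eq:moments} by Lagrange interpolation. After rescaling, its positive
and negative parts are the barycentric coordinates in $T$ and in $T'$ of a
point $x$ with $h_T(x)>h_{T'}(x)$.
\end{proof}

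\begin{Lemma}\label{lem:mono2}
The maps $f$, $i$ and $j$ preserve $\le_2$.
\end{Lemma}

\begin{proof}
Increasing relabelings preserve $\le_2$ by Lemma~\ref{lem:zigzag}, and the
height functions agree on the added simplices. This settles $i$ and $j$.
Suppose $Z$ witnesses $f(T)\not\le_2f(T')$, say $Z^+\subseteq\pi(S)$ and
$Z^-\subseteq\pi(S')$ with $S\in T$ and $S'\in T'$. Lift the elements of $Z^+$
to $S$ and those of $Z^-$ to $S'$. As $\pi$ is weakly increasing, the lifts
come in the same order, so they witness $T\not\le_2T'$.
\end{proof}

Conditions (a) and (b) of Lemma~\ref{lem:cover} are now established, so
$i(\hat0)=\hat0_{[n]}$ and $j(\hat1)=\hat1_{[n]}$ for $n>d+2$. For (c) we
look, as in \cite{ERR}, at the flips next to $\hat0$ and $\hat1$.

\begin{Lemma}\label{lem:ends}
Let $n>d+2$, and let $T\ne\hat0$ and $T'\ne\hat1$ be triangulations of $[n]$
with $f(T)=\hat0$ and $f(T')=\hat1$. Then $T\not\le_2T'$.
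\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:flips} there are sets $R,\tilde R\supseteq\{n-1,n\}$ such
that an increasing flip at $R$ takes $\hat0_{[n]}$ to some $T_0\le_2T$, and a
decreasing flip at $\tilde R$ takes $\hat1_{[n]}$ to some $T_1\ge_2T'$. It
suffices to show that $T_0\not\le_2T_1$.

Suppose some $t\in\{n-d,\dots,n\}$ is missing from $R$. Then $R$ has at least
two elements less than $t$ and at least two greater, so both $R^+$ and $R^-$
have elements on either side of $t$. Hence $t$ is an even gap of some member
of $\hat0_R$ and an odd gap of another, and likewise for $\hat1_R$. By Gale's
criterion in dimension $d+1$, this contradicts $\hat0_R\subseteq\hat0_{[n]}$.
The same reasoning applies to $\tilde R$, since
$\hat1_{\tilde R}\subseteq\hat1_{[n]}$.

So $R$ and $\tilde R$ differ at most in their smallest elements, and one of
them, call it $Z$, has $Z^+=R^+$ and $Z^-=\tilde R^-$. The first set is a face
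of $\hat1_R\subseteq T_0$, and the second is a face of
$\hat0_{\tilde R}\subseteq T_1$. Now apply Lemma~\ref{lem:zigzag}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Generalized Baues Problem for $C(n,d)$}\label{sec:baues}

Let $\Omega_n$ be the set of all subdivisions of $[n]$, with
$\delta\le\varepsilon$ if every cell of $\delta$ is a subset of a cell of
$\varepsilon$. The \emph{Baues poset} $\Ba_n$ consists of the proper ones. By
(F2), refining $\varepsilon$ amounts to subdividing each of its cells
independently.

We follow the plan of Rambau and Santos \cite{RS}, which is to show that the
fibers of $f$ are contractible. Lemma~\ref{lem:key} lets us contract them
without describing them first.

\begin{Lemma}\label{lem:fibers}
For $n\ge d+2$, the map $f$ is an order-preserving map
$\Omega_n\to\Omega_{n-1}$, and every fiber $f^{-1}(q)$ is contractible.
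\end{Lemma}

\begin{proof}
Let $q$ be any value of $f$; since $f(i(q))=q$, this includes every element of
$\Omega_{n-1}$. Let $V_1\prec\dots\prec V_m$ be the members of $q$ containing
$n-1$. Put $W_r=V_r\cup n$ and $V_r'=W_r\sm\{n-1\}$. In a subdivision belonging
to $X_0=f^{-1}(q)$, every thick cell containing $n$ is some $V_r'$ or $W_r$.
For $1\le r\le m$ define
\[
 Y_r=\{\delta\in X_{r-1}: V_r'\notin\delta\},\qquad
 X_r=\{\delta\in Y_r: W_r\notin\delta\}.
\]
If $\delta\in X_{r-1}$ contains $V_r'$, it contains $\kap(V_r',n-1)$ by
Lemma~\ref{lem:key}(i). Let $\mu(\delta)$ be the result of merging $V_r'$ and
this cap into the cell $W_r$. If $\delta\in Y_r$ contains $W_r$, let
$\sigma(\delta)$ be the result of splitting $W_r$ into $V_r$ and
$\kap(V_r,n)$. Let $\mu$ and $\sigma$ fix all other elements. Since caps are
thin, we obtain retractions
\[
 X_{r-1}\xrightarrow{\ \mu\ }Y_r\xrightarrow{\ \sigma\ }X_r
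 \qquad\text{with}\quad \mu(\delta)\ge\delta,\quad\sigma(\delta)\le\delta.
\]
In particular $X_m$ is nonempty. By Lemma~\ref{lem:caps}(ii), $q$ is a
subdivision of $[n-1]$ and $X_m=\{i(q)\}$. A set containing a thick cell is
thick, so $f$ preserves order. By (T1) it remains to check that $\mu$ and
$\sigma$ do too.

Let $\delta\le\varepsilon$ in $X_{r-1}$. Only the case $V_r'\in\delta$ needs
attention. The cell of $\varepsilon$ containing $V_r'$ maps to a cell of $q$
containing $V_r$, which must be $V_r$ itself. So that cell of $\varepsilon$ is
$V_r'$ or $W_r$. Hence $W_r\in\mu(\varepsilon)$ and
$\mu(\delta)\le\mu(\varepsilon)$.

Let $\delta\le\varepsilon$ in $Y_r$. Only the case $W_r\in\varepsilon$ needs
attention. The subdivision $\sigma(\delta)$ refines $\varepsilon$, and it
contains $V_r$ because it lies in $X_r$. By the uniqueness in (F3) it agrees
with $\sigma(\varepsilon)$ inside $W_r$. Hence
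$\sigma(\delta)\le\sigma(\varepsilon)$.
\end{proof}

Quillen's Fiber Lemma \cite[Theorem~10.5]{Bj} states that an order-preserving
map $g:P\to Q$ of finite posets is a homotopy equivalence if all the sets
$g^{-1}(Q_{\le q})$ are contractible, or if all the sets $g^{-1}(Q_{\ge q})$
are. Applying it twice, as below, is an idea of Babson; see \cite{SZ,RS}.

\begin{Lemma}\label{lem:equiv}
Let $n>d+2$ and $E=f^{-1}(\Ba_{n-1})$. Then $f:E\to\Ba_{n-1}$ is a homotopy
equivalence.
\end{Lemma}

\begin{proof}
Fix $q\in\Ba_{n-1}$ and $\varepsilon\in E$ with $f(\varepsilon)\ge q$. A
refinement $\delta$ of $\varepsilon$ has $f(\delta)=q$ if and only if, for each
thick $W\in\varepsilon$, the thick cells of $\delta$ inside $W$ map onto the
cells of $q$ inside $\pi(W)$. So $\{\delta\le\varepsilon: f(\delta)=q\}$ is a
product with one factor for each thick $W$. By (F4), the factor is a point if
$\pi$ is injective on $W$. Otherwise it is a fiber as in
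Lemma~\ref{lem:fibers}, with $|W|$ in place of $n$. The product is therefore
contractible.

By Quillen's lemma, the inclusion of $f^{-1}(q)$ in
$\{\varepsilon\in E: f(\varepsilon)\ge q\}$ is a homotopy equivalence. So the
latter poset is contractible for every $q$, and Quillen's lemma applies
to~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baues}]
The poset $\Ba_{d+1}$ is empty, and $\Ba_{d+2}$ is a two-element antichain.
Let $n>d+2$. A proper subdivision lies outside $E$ exactly when it has a cell
$[n]\sm v$ with $v\in\{n-1,n\}$. By (F3) there are two such subdivisions,
\[
 \delta_v=\{[n]\sm v\}\cup K_v\qquad(v=n-1,\,n),
\]
and both are maximal in $\Ba_n$. The poset $L_v$ of elements strictly below
$\delta_v$ is mapped isomorphically onto $\Ba_{n-1}$ by $f$. By
Lemma~\ref{lem:equiv}, the inclusion $L_v\subseteq E$ is then a homotopy
equivalence. The poset $E\cup\{\delta_v\}$ arises from $E$ by attaching a cone
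over $L_v$, so it is contractible. Every chain of $\Ba_n$ lies in one of these
two contractible posets, and their intersection is $E\simeq\Ba_{n-1}$. The
theorem follows from (T2) by induction.
\end{proof}

\section{Open Problems}\label{sec:problems}

\begin{enumerate}
\item It is conjectured in \cite[Section~7]{ERR} that the intervals of
$\Stwo(n,d)$ with non-contractible interior are exactly those formed by the
triangulations refining a fixed subdivision. Our argument does not decide
this, because $i\circ f$ and $j\circ f$ need not map an interval to itself.
\item Given $T<_2T'$, is there a rule as simple as Lemma~\ref{lem:key} for
finding an increasing flip of $T$ that stays weakly below $T'$? Such a rule
would give a short proof of the equality of the two orders \cite{Wi2}.
\end{enumerate}

\end{document}
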